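\documentclass[11pt,reqno]{amsproc}

\title[Conservation of the Gevrey radius for the Euler equations]{Conservation of the Gevrey radius along the flow of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\LL{{\mathcal L}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We study solutions of the incompressible Euler equations in dimension $d\geq2$ which have Gevrey regularity of index $s>1$, and obtain the following results.\\
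(a) On $\RR^d$ or $\TT^d$, the Lagrangian solution stays in the isotropic or anisotropic Gevrey space of its datum, {\em with no loss of radius, during the entire Sobolev lifespan}, and thus for all time if $d=2$. Constantin, Kukavica, and Vicol proved this for a short time. Among all submultiplicative weights, the analytic ones are the only exceptions.\\
(b) The local Gevrey radius, at each point and in each direction, is {\em exactly transported by the flow}.\\
(c) The Eulerian radius is at least the initial radius divided by the Lipschitz constant of the inverse flow map, with {\em equality for generic periodic data}.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An ideal incompressible fluid may be described by its velocity at fixed points of space, or by the paths of its particles. For smooth solutions these two descriptions, Eulerian and Lagrangian, carry the same information. They measure very high regularity differently, however, because a radius of analyticity or of Gevrey regularity is a length, and the flow stretches lengths.

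In Eulerian variables, analytic and Gevrey regularity persist as long as the solution is smooth~\cite{BB,LO,KV09,KV11a,KV11b,CN,IKS}, and they propagate locally along particle paths~\cite{AM,KV11b}. The lower bounds for the radius in these results decrease with time. Constantin, Kukavica, and Vicol~\cite{CKV} discovered that in Lagrangian variables the radius may be kept fixed on a short time interval, whose length is determined by the Gevrey norm of the datum; see also~\cite{CK}. An example of Shnirelman~\cite[Remark~1.4]{CKV} shows that in the analytic class the restriction to short times is necessary. We know of no earlier result that removes it in another Gevrey class.

The purpose of this paper is to show that the restriction is peculiar to the analytic class. For every Gevrey index $s>1$ the Lagrangian radius persists as long as the solution exists (Theorem~\ref{thm:global}), and the same holds for every non-analytic weight (Theorem~\ref{thm:weights}). In fact, the radius obeys a pointwise conservation law (Theorem~\ref{thm:local}). This law also determines the Eulerian radius, and gives the optimal bound on its decay (Theorem~\ref{thm:Eulerian}).

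\subsection{The flow map and its gradient}
The Euler equations read
\begin{align}
\partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0. \label{eq:Euler}
\end{align}
Except in Theorem~\ref{thm:local}, they are posed on $\RR^d$ or on $\TT^d=(\RR/2\pi\ZZ)^d$, with $d\geq2$. Let $X(a,t)$ solve $\partial_tX=u(X,t)$ with $X(a,0)=a$, and set
\[
v=\partial_tX=u\circ X,\qquad F=\nabla X,\qquad Y=F^{-1}.
\]
Our convention is $(\nabla u)_{ij}=\partial_ju^i$, so that
\begin{align}
\partial_tF=\nabla v=(\nabla u\circ X)F,\qquad \partial_tY=-Y(\nabla u\circ X). \label{eq:FY}
\end{align}
Incompressibility gives $\det F=1$ and
\begin{align}
\tr(\nabla v\,Y)=0. \label{eq:div}
\end{align}

Fix $r>d/2$. We use the following classical facts~\cite{EM,BKM,KP,MB}. A divergence-free $u_0\in H^{r+1}$ generates a unique maximal solution $u\in C([0,T_*);H^{r+1})$, and $T_*=\infty$ when $d=2$. Any higher Sobolev regularity of $u_0$ persists on $[0,T_*)$. If $T<T_*$ and $u_0^n\to u_0$ in $H^{r+1}$, then the solutions $u^n$ exist on $[0,T]$ for large $n$ and converge to $u$ in $C([0,T];H^{r+1})$. The Sobolev size of $u$ is measured by
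\begin{align}
\Gamma(T)=\Bigl(2+T+\sup_{[0,T]}\|\nabla u\|_{H^r}\Bigr)\exp\Bigl(\int_0^T\|\nabla u\|_{H^r}\,dt\Bigr). \label{eq:Gamma}
\end{align}

\subsection{The Cauchy invariants}
For a square matrix $P$ write $\sk P=P-P^\top$. The pull-back of the vorticity to the labels is the matrix
\begin{align}
\Omega=\sk(F^\top\nabla v). \label{eq:Omega}
\end{align}
For a smooth solution of \eqref{eq:Euler}, the matrix $\partial_t(F^\top\nabla v)=(\nabla v)^\top\nabla v-F^\top(\nabla^2p\circ X)F$ is symmetric. This local computation yields the Cauchy invariants
\begin{align}
\Omega(a,t)=\Omega_0(a):=\sk\nabla u_0(a). \label{eq:Cauchy}
\end{align}

\subsection{Gevrey spaces and local Gevrey radii}
A {\em weight} is a sequence $w=(w_m)_{m\geq0}$ of positive numbers with $w_0=1$ and $w_{j+k}\leq w_jw_k$. By Fekete's lemma the limit
\[
\rho(w)=\lim_{m\to\infty}w_m^{1/m}=\inf_{m\geq1}w_m^{1/m}
\]
exists. Given a nonempty set of directions $J\subseteq\{1,\ldots,d\}$, let $\NN_0^J$ be the set of multi-indices supported in $J$, and let $G^J_w$ be the space with the norm
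\[
\|f\|_{G^J_w}=\sum_{\alpha\in\NN_0^J}\frac{w_{|\alpha|}}{|\alpha|!}\|\partial^\alpha f\|_{H^r}.
\]
Norms of this type go back to Dales and Davie~\cite{DD}. For the Gevrey weight $w_m=\delta^mm!^{1-s}$, where $s\geq1$ and $\delta>0$, we write $G^J_{s,\delta}$, and we omit $J$ if it contains all directions. Thus $G_{s,\delta}$ and $G^{\{j\}}_{s,\delta}$ are the isotropic and anisotropic spaces of~\cite{CKV}. Here $\rho(w)=\delta$ if $s=1$, while $\rho(w)=0$ if $s>1$.

For fixed $s$, the {\em uniform Gevrey radius} of $f$ is
\[
\tau(f)=\sup\{\delta>0\colon f\in G_{s,\delta}\},
\]
with $\tau(f)=0$ if there is no such $\delta$. If $f$ is smooth near a point $a$ and $h\in\RR^d$, we write $\partial_h=h\cdot\nabla$ and define
\begin{align}
N_f(a,h)=\inf_{U}\,\limsup_{m\to\infty}\left(\frac{\|\partial_h^mf\|_{L^\infty(U)}}{m!^s}\right)^{1/m}\in[0,\infty], \label{eq:N}
\end{align}
where $U$ ranges over the neighborhoods of $a$. For a unit vector $h$, the number $1/N_f(a,h)$ is the {\em local Gevrey radius of $f$ at $a$ in the direction $h$}. When $s>1$, the function $N_f(a,\cdot)$ is a seminorm, possibly with infinite values, and it is finite precisely when $f$ is of Gevrey class $s$ near $a$ (Lemma~\ref{lem:N}).

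\subsection{Main results}
Our first theorem extends Theorems~1.1 and~1.5 of~\cite{CKV}, for $s>1$, to the whole interval of existence. The norm of a tuple is the sum of the norms of its entries.

\begin{theorem}[\bf Persistence of the Lagrangian Gevrey radius on the entire lifespan] \label{thm:global}
Let $s>1$ and $\delta>0$. Assume that $u_0\in H^{r+1}$ is divergence-free and that
\[
M=\|\nabla u_0\|_{G^J_{s,\delta}}<\infty.
\]
Then for every $T<T_*$ we have
\begin{align}
\sup_{t\in[0,T]}\|(\nabla v,F-I,Y-I)\|_{G^J_{s,\delta}}\leq K+\exp\Bigl((s-1)(KM)^{1/(s-1)}\Bigr), \label{eq:main}
\end{align}
where $K=\Gamma(T)^C$ and $C$ depends only on $d$ and $r$. In particular, for $d=2$ the radius $\delta$ persists for all time.

If instead $s=1$, then the norm of $(\nabla v,F-I,Y-I)$ in $G^J_{1,\delta/(1+KM)}$ is at most $K+1$ on $[0,T]$.
\end{theorem}

The theorem does not follow by restarting the short-time result. Relabeling the particles requires a return to Eulerian variables, where radius is lost (Theorem~\ref{thm:Eulerian}) and anisotropic regularity may be destroyed~\cite[Theorem~1.6]{CKV}. The last assertion shows that analyticity in a single label also lasts until $T_*$, although with a smaller radius.

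The next statement identifies all the weights for which no loss occurs.

\begin{theorem}[\bf The analytic weights are the only exceptions] \label{thm:weights}
Let $w$ be a weight.
\begin{itemize}
\item[(i)] If $\rho(w)=0$, then for every divergence-free $u_0\in H^{r+1}$ with $\nabla u_0\in G^J_w$, and every $T<T_*$, we have $\nabla v,F-I,Y-I\in L^\infty([0,T];G^J_w)$.
\item[(ii)] If $\rho(w)>0$, then there is a steady solution on $\TT^d$ with $\nabla u_0\in G^J_w$ such that neither $F(t)-I$ nor $Y(t)-I$ belongs to $G^J_w$ for large $t$.
\end{itemize}
\end{theorem}

Part (i) covers quasi-analytic classes as well, such as the one given by $w_m=(\log(e+m))^{-m}$. The solution in part (ii) is Shnirelman's example.

\begin{remark}[\bf Growth of the Lagrangian Gevrey norm] \label{rem:growth}
If $\|\nabla u\|_{H^r}$ stays bounded, then \eqref{eq:main} bounds the Gevrey norm by $\exp(Ce^{Ct/(s-1)})$. This double exponential cannot be avoided. We check in Section~\ref{sec:examples} that for Shnirelman's steady flow the norm exceeds $\exp(ce^{t/(s-1)})$ for large $t$.
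\end{remark}

For $s>1$ the radius is conserved separately at each particle and in each direction. The statement is purely local. It therefore applies to interior particles in any domain, whatever the boundary conditions.

\begin{theorem}[\bf The local Gevrey radius is frozen into the flow] \label{thm:local}
Let $s>1$. Let $(u,p)$ solve the Euler equations in a relatively open set $\mathcal O\subseteq\RR^d\times[0,T]$, on which $u$, $p$, and all their spatial derivatives are continuous. Assume that $(X(a,t),t)\in\mathcal O$ for all $t\in[0,T]$. Then for all $h\in\RR^d$ and $t\in[0,T]$ we have
\begin{align}
\max\bigl\{N_{X(t)}(a,h),\,N_{v(t)}(a,h)\bigr\}=N_{u_0}(a,h). \label{eq:law:L}
\end{align}
If $u_0$ is of Gevrey class $s$ near $a$, then also
\begin{align}
N_{u(t)}\bigl(X(a,t),F(a,t)h\bigr)=N_{u_0}(a,h). \label{eq:law:E}
\end{align}
\end{theorem}

For $s=1$ both identities may fail at every positive time; see Section~\ref{sec:examples}.

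Lastly, we turn to the uniform Eulerian radius. Let $|\cdot|_1$ be the $\ell^1$ norm on $\RR^d$. For a matrix field $P$, let $\|P\|_\infty=\sup_a\max_j|P(a)e_j|_1$ be the supremum of the associated operator norm.

\begin{theorem}[\bf Sharp bounds for the Eulerian Gevrey radius] \label{thm:Eulerian}
Let $s>1$, and let $u_0$ be divergence-free with $\tau(u_0)>0$. Then for $0\leq t<T_*$ we have
\begin{align}
\frac{\tau(u_0)}{\|Y(t)\|_\infty}\leq\tau(u(t))\leq\tau(u_0)\|F(t)\|_\infty. \label{eq:twosided}
\end{align}
On $\TT^d$ the radius is given by the formula
\begin{align}
\frac1{\tau(u(t))}=\sup_{a\in\TT^d}\max_{1\leq j\leq d}N_{u_0}\bigl(a,Y(a,t)e_j\bigr). \label{eq:formula}
\end{align}
Moreover, for each $\delta>0$, the Banach space of divergence-free fields in $G_{s,\delta}(\TT^d)$ contains a residual set of data for which
\begin{align}
\tau(u(t))=\frac{\delta}{\|Y(t)\|_\infty}\qquad\mbox{for all }t\in[0,T_*). \label{eq:generic}
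\end{align}
For these data $u(t)\notin G_{s,\delta}$ for all small $t>0$.
\end{theorem}

\begin{remark}[\bf Comparison with earlier Eulerian bounds]
By \eqref{eq:FY} and \eqref{eq:twosided},
\[
\tau(u(t))\geq\tau(u_0)\exp\Bigl(-\int_0^t\|\nabla u\|_\infty\,dt'\Bigr).
\]
The bounds in~\cite{KV09,KV11a,CN} have a large constant in the exponent, and an additional factor which decays with $t$ and depends on the datum. They include the case $s=1$, which Theorem~\ref{thm:Eulerian} does not. By \eqref{eq:generic} and time reversal, both inequalities in \eqref{eq:twosided} are attained. An analytic solution that leaves $G_{1,1}$ instantly was constructed in~\cite[Theorem~1.3]{CKV}; for $s>1$ we see that such behavior is generic.
\end{remark}

All four theorems rest on one inequality between formal power series, Proposition~\ref{prop:majorant}. As in~\cite{CKV}, we avoid the pressure by treating \eqref{eq:div} and \eqref{eq:Omega} as a curl-div system, and we derive a recursion in the order of differentiation. We do not perturb around $Y=I$, and invert the full linearized system instead. The resulting inequality may be viewed as a quantitative counterpart of the analytic dependence of the flow map on the datum~\cite{Sh}. Two other ingredients are borrowed. Localization by powers of a single cutoff is due to K.~Kato~\cite{Kato}, and was combined with the method of majorants by Blatt~\cite{Blatt}, in both cases for elliptic equations. The fact that non-analytic weights make smallness assumptions unnecessary is familiar from the inversion problem in Dales--Davie algebras~\cite{DD,GK}.

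\section{A majorant inequality in Lagrangian coordinates}
\label{sec:majorant}

The estimate in this section is kinematic. Let $u\in C([0,T];H^\infty)$ be any divergence-free field, not necessarily a solution of \eqref{eq:Euler}, and define $X,v,F,Y,\Omega$, and $\Gamma(T)$ as above. Then $X-\id\in C^1([0,T];H^\infty)$, and $\Omega$ may depend on time. We write
\[
\|f\|_T=\sup_{t\in[0,T]}\|f(t)\|_{H^r}.
\]
The letter $K$ denotes a quantity of the form $\Gamma(T)^C$, where $C=C(d,r)$ may increase from line to line. Since $\Gamma(T)\geq2$, it absorbs constants depending on $d$ and $r$.

Let $\chi=\chi(a)$ be either identically $1$ or smooth and compactly supported, and put $\kappa=\|\nabla\chi\|_{H^r}$. All multi-indices in this section belong to $\NN_0^J$. Set $D^\alpha=\chi^{|\alpha|}\partial^\alpha$ and
\[
b_\alpha=\|D^\alpha\nabla v\|_T+\|D^\alpha(F-I)\|_T+\|D^\alpha(Y-I)\|_T.
\]
Define
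\[
A_m=\frac1{m!}\sum_{|\alpha|=m}\|D^\alpha\Omega\|_T,\qquad B_m=\frac1{m!}\sum_{|\alpha|=m}b_\alpha,
\]
and the formal power series, both without constant term,
\[
A(z)=\kappa z+\sum_{m\geq1}A_mz^m,\qquad B(z)=\sum_{m\geq1}B_mz^m.
\]
We write $P\ll Q$ if each coefficient of $P$ is at most the corresponding coefficient of $Q$.

\begin{proposition} \label{prop:majorant}
We have $B_0\leq K$ and
\begin{align}
B\ll\sum_{k\geq1}(KA)^k. \label{eq:majorant}
\end{align}
\end{proposition}

The idea is that every derivative of the flow map solves the same linear system, with a source made of derivatives of strictly lower order. The cost of inverting this system on $[0,T]$ may be large, but it does not depend on the order.

\begin{proof}
{\em Step 1: Sobolev bounds.} Since $r>1$, the mean value theorem gives
\[
|\langle\xi\rangle^r-\langle\eta\rangle^r|\,|\eta|\leq C|\xi-\eta|\bigl(\langle\xi-\eta\rangle^r+\langle\eta\rangle^r\bigr),
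\]
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Young's inequality and the bound $\|\hat g\|_{L^1}\leq C\|g\|_{H^r}$ then yield the commutator estimate
\[
\|[(1-\Delta)^{r/2},u\cdot\nabla]f\|_{L^2}\leq C\|\nabla u\|_{H^r}\|f\|_{H^r}
\]
(cf.~\cite{FMRR}). As $u$ is divergence-free, it follows that
\begin{align}
\Bigl|\frac d{dt}\|f\|_{H^r}\Bigr|\leq C\|\nabla u\|_{H^r}\|f\|_{H^r}+\|(\partial_t+u\cdot\nabla)f\|_{H^r} \label{eq:transport}
\end{align}
almost everywhere, for $f\in C^1([0,T];H^\infty)$. Taking $f=g\circ X^{-1}$ with $g$ independent of time, we find that composition with $X(t)$ and with $X(t)^{-1}$ has norm at most $K$ on $H^r$. By \eqref{eq:FY}, the fields $f_1=(F-I)\circ X^{-1}$ and $f_2=(Y-I)\circ X^{-1}$ vanish initially and solve
\[
(\partial_t+u\cdot\nabla)f_1=\nabla u\,(I+f_1),\qquad(\partial_t+u\cdot\nabla)f_2=-(I+f_2)\nabla u.
\]
Since $H^r$ is an algebra, \eqref{eq:transport} and Gr\"onwall's inequality give $\|f_1\|_T+\|f_2\|_T\leq K$. Together with \eqref{eq:FY}, this proves $B_0=b_0\leq K$. In particular, multiplication by $F$, $Y$, or $\nabla v$ has norm at most $K$ on $H^r$.

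{\em Step 2: The linearized system.} For a time-dependent matrix field $P$ let $\LL P=(\LL_1P,\LL_2P)$, where
\[
\LL_1P=\sk\bigl(F^\top\partial_tP+P^\top\nabla v\bigr),\qquad
\LL_2P=\tr\bigl(\partial_tP\,Y-\nabla v\,YPY\bigr).
\]
We claim that every vector field $W\in C^1([0,T];H^\infty)$ with $W(0)=0$ satisfies
\begin{align}
\|\nabla W\|_T+\|\partial_t\nabla W\|_T\leq K\|\LL\nabla W\|_T. \label{eq:linear}
\end{align}
To see this, let $\varphi=W\circ X^{-1}$ and $\psi=(\partial_tW)\circ X^{-1}$. Then $\nabla W=(\nabla\varphi\circ X)F$ and $\partial_t\nabla W=(\nabla\psi\circ X)F$, so that
\begin{align*}
Y^\top(\LL_1\nabla W)Y&=\sk\bigl(\nabla\psi+(\nabla\varphi)^\top\nabla u\bigr)\circ X,\\
\LL_2\nabla W&=\tr\bigl(\nabla\psi-\nabla u\nabla\varphi\bigr)\circ X.
\end{align*}
By Plancherel's theorem, $\|\nabla\psi\|_{H^r}^2=\frac12\|\sk\nabla\psi\|_{H^r}^2+\|\tr\nabla\psi\|_{H^r}^2$. Step~1 therefore gives, at each time,
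\begin{align}
\|\nabla\psi\|_{H^r}\leq C\|\nabla u\|_{H^r}\|\nabla\varphi\|_{H^r}+K\|\LL\nabla W\|_T. \label{eq:psi}
\end{align}
Moreover $(\partial_t+u\cdot\nabla)\varphi=\psi$, and hence
\[
(\partial_t+u\cdot\nabla)\nabla\varphi=\nabla\psi-\nabla\varphi\nabla u,\qquad\nabla\varphi(0)=0.
\]
From \eqref{eq:transport}, \eqref{eq:psi}, and Gr\"onwall's inequality we obtain $\|\nabla\varphi\|_T\leq K\|\LL\nabla W\|_T$. By \eqref{eq:psi} the same bound holds for $\nabla\psi$. Returning to the labels proves \eqref{eq:linear}.

{\em Step 3: The recursion.} Fix $\alpha$ with $|\alpha|=m\geq1$. The operators $D^\alpha$ commute with $\partial_t$ and obey the Leibniz rule
\[
D^\alpha(fg)=(D^\alpha f)g+fD^\alpha g+R_\alpha(f,g),\qquad
R_\alpha(f,g)=\sum_{0<\beta<\alpha}\binom\alpha\beta D^\beta f\,D^{\alpha-\beta}g,
\]
where the sum is over $\beta\leq\alpha$ with $\beta\neq0,\alpha$. Applying $D^\alpha$ to $FY=I$, we get
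\begin{align}
D^\alpha Y=-Y(D^\alpha F)Y-YR_\alpha(F,Y). \label{eq:DY}
\end{align}
Applying it to \eqref{eq:Omega} and \eqref{eq:div}, and using \eqref{eq:DY} and $D^\alpha\nabla v=\partial_tD^\alpha F$, we get
\begin{align*}
\LL_1D^\alpha F&=D^\alpha\Omega-\sk R_\alpha(F^\top,\nabla v),\\
\LL_2D^\alpha F&=\tr\bigl(\nabla v\,YR_\alpha(F,Y)-R_\alpha(\nabla v,Y)\bigr).
\end{align*}
Consequently,
\begin{align}
\|\LL D^\alpha F\|_T\leq\|D^\alpha\Omega\|_T+KS_\alpha,\qquad
S_\alpha=\sum_{0<\beta<\alpha}\binom\alpha\beta b_\beta b_{\alpha-\beta}. \label{eq:source}
\end{align}

The matrix $D^\alpha F$ is a gradient up to a term of lower order. Indeed, choose $j\in J$ with $\alpha_j\geq1$, write $\alpha=\alpha'+e_j$, and let $W=D^\alpha(X-\id)$. Then $W(0)=0$ and
\[
\nabla W=D^\alpha F+E,\qquad E=m\bigl(D^{\alpha'}(F-I)e_j\bigr)\otimes\nabla\chi.
\]
We have $\|E\|_T+\|\partial_tE\|_T\leq Cm\kappa b_{\alpha'}$, and thus $\|\LL E\|_T\leq Km\kappa b_{\alpha'}$. Now \eqref{eq:linear} and \eqref{eq:source} bound $D^\alpha F$ and $D^\alpha\nabla v$, after which \eqref{eq:DY} bounds $D^\alpha Y$. The result is
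\[
b_\alpha\leq K\bigl(\|D^\alpha\Omega\|_T+m\kappa b_{\alpha'}+S_\alpha\bigr).
\]
Sum over $|\alpha|=m$ and divide by $m!$. Each $\alpha'$ occurs at most $d$ times, and $\binom\alpha\beta\leq\binom{|\alpha|}{|\beta|}$. Therefore
\begin{align}
B_m\leq K\Bigl(A_m+\kappa B_{m-1}+\sum_{i=1}^{m-1}B_iB_{m-i}\Bigr),\qquad m\geq1, \label{eq:recursion}
\end{align}
with $K$ independent of $m$.

{\em Step 4: The majorant.} Let $\widetilde B=\kappa z+B$. Since $B_0\leq K$ and $\kappa zB+B^2\ll\widetilde B^2$, the recursion \eqref{eq:recursion} implies $\widetilde B\ll K(A+\widetilde B^2)$. Keep this value of $K$, and let $\Theta$ be the formal series without constant term that solves $\Theta=K(A+\Theta^2)$. The $m$-th coefficient of the square of such a series involves only coefficients of lower order. Hence $\Theta$ is unique, and $\widetilde B\ll\Theta$ by induction. In terms of the Catalan numbers $c_k\leq4^k$,
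\[
K\Theta=\sum_{k\geq1}c_{k-1}(K^2A)^k.
\]
Replacing $4K^2$ by $K$, we arrive at \eqref{eq:majorant}.
\end{proof}

\begin{remark}[\bf Solutions of finite regularity] \label{rem:rough}
With $\chi\equiv1$, Proposition~\ref{prop:majorant} also holds for a solution $u\in C([0,T];H^{r+1})$ of \eqref{eq:Euler} such that $\partial^\alpha\nabla u_0\in H^r$ for all $\alpha\in\NN_0^J$, with $A$ computed from $\Omega_0$. Indeed, let $u_0^n$ be the truncation of $u_0$ to the frequencies $|\xi|\leq n$. For large $n$ the solutions $u^n$ lie in $C([0,T];H^\infty)$, and they converge to $u$ in $C([0,T];H^{r+1})$. Hence $\Gamma^n(T)\to\Gamma(T)$. By \eqref{eq:Cauchy}, the series associated with $u^n$ is majorized by $A$. Since $\nabla u^n\to\nabla u$ uniformly and $\nabla u$ is uniformly continuous, \eqref{eq:FY} shows that $(\nabla v^n,F^n,Y^n)\to(\nabla v,F,Y)$ uniformly. The $H^r$ norm is lower semicontinuous under convergence in distributions, so each coefficient inequality passes to the limit.
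\end{remark}

\section{Persistence of the Lagrangian radius on the entire lifespan}
\label{sec:global}

Here we deduce Theorem~\ref{thm:global} and Theorem~\ref{thm:weights}(i) from \eqref{eq:majorant}. For a formal series $P=\sum P_mz^m$ and a weight $w$, set $\|P\|_w=\sum w_m|P_m|$. This norm is submultiplicative. For an analytic weight, the geometric series in \eqref{eq:majorant} converges only if $KA$ is small. For the other weights no smallness is needed, because of the following standard fact.

\begin{lemma} \label{lem:radical}
Let $A$ be a formal series without constant term, with $\|A\|_w<\infty$.
\begin{itemize}
\item[(i)] If $w_m=\delta^mm!^{1-s}$ with $s\geq1$, then $\|A^k\|_w\leq k!^{1-s}\|A\|_w^k$.
\item[(ii)] If $\rho(w)=0$, then $\|A^k\|_w^{1/k}\to0$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m=m_1+\cdots+m_k$ with all $m_i\geq1$. The multinomial coefficient $m!/(m_1!\cdots m_k!)$ counts the words with $m_i$ letters of type $i$. In exactly $k!$ of these words the letters of each type form a single block, so the coefficient is at least $k!$. Thus $w_m\leq k!^{1-s}w_{m_1}\cdots w_{m_k}$, and the claim follows by expanding $A^k$.

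(ii) Given $\eps>0$, write $A=zP+Q$, where $P$ is a polynomial and $\|Q\|_w\leq\eps$. Since $\rho(w)=0$, we have $\|(zP)^j\|_w\leq w_j\|P\|_w^j\leq C_\eps\eps^j$ for all $j\geq0$. The binomial theorem gives $\|A^k\|_w\leq C_\eps(2\eps)^k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:global} and~\ref{thm:weights}(i)]
Take $\chi\equiv1$, so that $\kappa=0$ and $\|A\|_w\leq2\|\nabla u_0\|_{G^J_w}$. By Proposition~\ref{prop:majorant} and Remark~\ref{rem:rough},
\begin{align}
\sup_{t\in[0,T]}\|(\nabla v,F-I,Y-I)\|_{G^J_w}\leq B_0+\|B\|_w\leq K+\sum_{k\geq1}K^k\|A^k\|_w. \label{eq:sum}
\end{align}
If $\rho(w)=0$, the last series converges by Lemma~\ref{lem:radical}(ii). This proves Theorem~\ref{thm:weights}(i).

For Theorem~\ref{thm:global} we may assume that $M>0$. If $s>1$, we use Lemma~\ref{lem:radical}(i) and the inequality $k!\geq x^ke^{-x}$ with $x=(4KM)^{1/(s-1)}$. This gives
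\[
\sum_{k\geq1}K^k\|A^k\|_w\leq\sum_{k\geq1}\frac{(2KM)^k}{k!^{s-1}}\leq e^{(s-1)x}\sum_{k\geq1}2^{-k}=e^{(s-1)x}.
\]
If $s=1$, we apply \eqref{eq:sum} with $w_m=(\delta/(1+4KM))^m$. Since $A$ has no constant term, $\|A\|_w\leq2M/(1+4KM)\leq1/(2K)$, and the series is at most $1$. In both cases it remains to replace $4K$ by $K$.
\end{proof}

\begin{remark}[\bf Norms of supremum type]
For $s>1$ and $\theta\in\RR$, persistence up to $T_*$ also holds in the norm
\[
\sup_{m\geq0}\,(m+1)^\theta\frac{\delta^m}{m!^s}\sum_{\alpha\in\NN_0^J,\,|\alpha|=m}\|\partial^\alpha f\|_{H^r}.
\]
Indeed, let $w$ be the Gevrey weight, and for series without constant term put $|P|=\sup_m m^\theta w_m|P_m|$. Since $\binom mj\geq(m/j)^j$, we have $m^\theta w_m|(PQ)_m|\leq\gamma_m|P||Q|$, where
\[
\gamma_m=C\sum_{1\leq j\leq m/2}j^{-\theta}(m/j)^{(1-s)j}\to0
\]
by dominated convergence. Thus a constant multiple of $|\cdot|$ is submultiplicative, and $A^2$ is the limit of its polynomial truncations. Each truncation $P$ satisfies $|P^k|^{1/k}\to0$, by Lemma~\ref{lem:radical}(i) with radius $2\delta$. The binomial argument of Lemma~\ref{lem:radical}(ii) gives $|A^{2k}|^{1/k}\to0$, and so the series in \eqref{eq:majorant} converges in $|\cdot|$.
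\end{remark}

\section{Conservation of the local Gevrey radius along particle paths}
\label{sec:local}

This section contains the proof of Theorem~\ref{thm:local}, and $s>1$ throughout. The Lagrangian identity comes from Proposition~\ref{prop:majorant}, with a cutoff supported near $a$. Shrinking the cutoff makes $\kappa$ large, but by Lemma~\ref{lem:radical} this costs no radius. To pass to Eulerian variables, we write an Eulerian derivative as a vector field in the labels, and show that the derivatives of its coefficients cost no radius either. We begin with the elementary properties of \eqref{eq:N}.

\begin{lemma} \label{lem:N}
Let $f$ and $g$ be smooth near $a$.
\begin{itemize}
\item[(i)] Both $N_{f+g}(a,h)$ and $N_{fg}(a,h)$ are at most $\max\{N_f(a,h),N_g(a,h)\}$.
\item[(ii)] If $N_f(a,h_j)<\lambda$ for $j=1,\ldots,n$, then there is a neighborhood $U$ of $a$ such that for every $k\geq0$,
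\[
\|\partial_{h_1}^{\alpha_1}\cdots\partial_{h_n}^{\alpha_n}f\|_{C^k(U)}\leq C_k\lambda^{|\alpha|}|\alpha|!^s,\qquad\alpha\in\NN_0^n.
\]
\item[(iii)] We have $N_{\nabla f}(a,h)=N_f(a,h)$, and $N_f(a,\cdot)$ is a seminorm with values in $[0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Leibniz rule and the inequality
\begin{align}
\sum_{j=0}^m\binom mjj!^s(m-j)!^s\leq(m+1)m!^s. \label{eq:Leibniz}
\end{align}

For (ii), choose $\mu_0$ and $\mu$ with $\max_jN_f(a,h_j)<\mu_0<\mu<\lambda$. On some ball $U'$ centered at $a$ we have $|\partial_{h_j}^mf|\leq C\mu_0^mm!^s$ for all $j$ and $m$. Take $\theta\in C_c^\infty(U')$ of Gevrey index $s'\in(1,s)$, equal to $1$ on a smaller concentric ball $U$. Since $s'<s$, it obeys the same bounds as $f$, with a different $C$. Let $f_1=\theta f$ and $\ell(\xi)=\max_j|h_j\cdot\xi|$. By \eqref{eq:Leibniz} and Plancherel's theorem,
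\[
\|\ell^l\hat f_1\|_{L^2}\leq C\mu^ll!^s,\qquad l\geq0.
\]
Fix $\eps>0$ with $\mu(1+\eps)^s<\lambda$. For $|\alpha|=m\geq1$ put $l=\lceil(1+\eps)m\rceil$, so that $l/(l-m)\leq1+1/\eps$. Since $f_1\in C_c^\infty$, H\"older's inequality gives
\begin{align*}
\|\partial_{h_1}^{\alpha_1}\cdots\partial_{h_n}^{\alpha_n}f_1\|_{H^k}
\leq\|\ell^l\hat f_1\|_{L^2}^{m/l}\,\|\langle\xi\rangle^{kl/(l-m)}\hat f_1\|_{L^2}^{1-m/l}
\leq C_k\mu^m\,l!^{sm/l}.
\end{align*}
By Stirling's formula, $l!^{1/l}/m!^{1/m}\to1+\eps$. Hence the right side is at most $C_k'\lambda^mm!^s$, and (ii) follows from the Sobolev embedding.

For (iii), the inequality $N_f\leq N_{\nabla f}$ is immediate, and its converse is (ii) with $n=k=1$. Homogeneity in $h$ is clear. If $N_f(a,h_1)$ and $N_f(a,h_2)$ are less than $1$, then (ii) and the binomial theorem give $N_f(a,h)\leq1$ for every convex combination $h$ of $h_1$ and $h_2$. This implies the triangle inequality.
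\end{proof}

The second lemma estimates the powers of a vector field at a single point.

\begin{lemma} \label{lem:field}
Let $\delta>0$, and let a function $f$ and a vector field $Z$ be smooth near a point. Suppose that at this point the quantities
\[
q=\sup_{\alpha\in\NN_0^d}\frac{\delta^{|\alpha|}}{|\alpha|!^s}|\partial^\alpha f|,\qquad
\zeta=\sum_{i\geq1}\frac{\delta^i}{i!^s}\max_{|\beta|=i}|\partial^\beta Z|_1
\]
are finite. Then, at the same point,
\[
|(Z\cdot\nabla)^mf|\leq q\,\delta^{-m}m!^s\prod_{n=1}^m\bigl(|Z|_1+\zeta n^{1-s}\bigr),\qquad m\geq1.
\]
\end{lemma}

\begin{proof}
After a dilation we may assume that $\delta=1$. Let $z_i=\max_{|\beta|=i}|\partial^\beta Z|_1$ and
\[
q_n=\sup_\alpha\frac{|\partial^\alpha(Z\cdot\nabla)^nf|}{(n+|\alpha|)!^s},
\]
so that $q_0=q$. Take $n\geq1$ and $|\alpha|=j$, and put $l=n+j$. The Leibniz rule and the identity $\sum_{|\beta|=i}\binom\alpha\beta=\binom ji$ give
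\[
|\partial^\alpha(Z\cdot\nabla)^nf|\leq q_{n-1}\sum_{i=0}^j\binom jiz_i\,(l-i)!^s.
\]
For $1\leq i\leq j$ we have $i\leq l-1$, and thus
\[
\binom ji\frac{i!^s(l-i)!^s}{l!^s}\leq\binom li^{1-s}\leq l^{1-s}\leq n^{1-s}.
\]
Hence $q_n\leq(z_0+\zeta n^{1-s})q_{n-1}$. Iterating and taking $\alpha=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
{\em Step 1: Extension of the velocity.} Let $\gamma(t)=X(a,t)$ and $y=x-\gamma(t)$. By compactness, $\mathcal O$ contains the tube $\{|y|\leq2\eps,\ 0\leq t\leq T\}$ for some $\eps>0$. In this tube define
\[
\Psi^{ij}(x,t)=\int_0^1\sigma^{d-2}\bigl(u^i(\gamma+\sigma y,t)y^j-u^j(\gamma+\sigma y,t)y^i\bigr)\,d\sigma.
\]
This matrix is antisymmetric. Since $\nabla\cdot u=0$, we have
\[
\sum_j\partial_j\Psi^{ij}=\int_0^1\frac d{d\sigma}\bigl(\sigma^{d-1}u^i(\gamma+\sigma y,t)\bigr)\,d\sigma=u^i.
\]
Let $\theta(y)$ be a smooth cutoff supported in $|y|<2\eps$ and equal to $1$ for $|y|\leq\eps$. The field $\tilde u^i=\sum_j\partial_j(\theta\Psi^{ij})$ is divergence-free, belongs to $C([0,T];H^\infty(\RR^d))$, and agrees with $u$ for $|y|<\eps$. The two flows therefore agree on $U_0\times[0,T]$ for some neighborhood $U_0$ of $a$, and \eqref{eq:Cauchy} holds there.

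{\em Step 2: Proof of \eqref{eq:law:L}.} By homogeneity and rotation invariance we may take $h=e_1$. Let $\nu=N_{\Omega_0}(a,e_1)$. From \eqref{eq:Omega}, \eqref{eq:Cauchy}, and Lemma~\ref{lem:N}(i) we get
\begin{align}
\nu\leq\max\{N_{F(t)}(a,e_1),N_{\nabla v(t)}(a,e_1)\}. \label{eq:lower}
\end{align}
We claim that, conversely,
\begin{align}
\max\{N_{F(t)}(a,e_1),N_{\nabla v(t)}(a,e_1),N_{Y(t)}(a,e_1)\}\leq\nu. \label{eq:upper}
\end{align}
We may assume that $\nu<\infty$. Let $\nu<\lambda<1/\delta$, and let $U\subseteq U_0$ be the neighborhood given by Lemma~\ref{lem:N}(ii) for $\Omega_0$, $e_1$, and $\lambda$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $a$. We apply Proposition~\ref{prop:majorant} to $\tilde u$, with this $\chi$ and with $J=\{1\}$. For $k=\lceil r\rceil$ we have $\|\chi^m\|_{C^k}\leq Cm^k$, and so
\[
m!\,A_m=\|\chi^m\partial_1^m\Omega_0\|_{H^r}\leq Cm^k\lambda^mm!^s,\qquad m\geq1.
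\]
Thus $\|A\|_w<\infty$ for $w_m=\delta^mm!^{1-s}$. By \eqref{eq:majorant} and Lemma~\ref{lem:radical}, $\|B\|_w<\infty$. Since $H^r\subset L^\infty$, on the set where $\chi=1$ we obtain
\[
|\partial_1^m(F,\nabla v,Y)|\leq C\delta^{-m}m!^s.
\]
Letting $1/\delta$ decrease to $\nu$ proves \eqref{eq:upper}.

By \eqref{eq:lower}, \eqref{eq:upper}, and Lemma~\ref{lem:N}(iii), the left side of \eqref{eq:law:L} equals $\nu$ for every $t\in[0,T]$. At $t=0$ it equals $N_{u_0}(a,e_1)$. This proves \eqref{eq:law:L}, and also shows that
\begin{align}
N_{Y(t)}(a,h)\leq N_{u_0}(a,h),\qquad h\in\RR^d. \label{eq:NY}
\end{align}

{\em Step 3: Proof of \eqref{eq:law:E}.} Now $N_{u_0}(a,\cdot)$ is finite. Fix $t$, and let $h\neq0$ satisfy $N_{u_0}(a,h)<1$. Complete $h_1=h$ to a basis $h_1,\ldots,h_d$, with the other vectors so short that $N_{u_0}(a,h_j)<\lambda$ for all $j$ and some $\lambda<1$. Let $e=F(a,t)h$, a constant vector, and for labels $a'$ near $a$ write
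\[
Y(a',t)e=\sum_jZ^j(a')h_j.
\]
Then $Z(a)=(1,0,\ldots,0)$, and the chain rule gives
\[
(\partial_e^mu)\circ X=\Bigl(\sum_jZ^j\partial_{h_j}\Bigr)^mv.
\]
We use Lemma~\ref{lem:field} with $\delta=1$ and $f=v(t)$, in the linear coordinates associated with the basis $(h_j)$. By \eqref{eq:law:L}, \eqref{eq:NY}, and Lemma~\ref{lem:N}(ii), the quantities $q$ and $\zeta$ are bounded near $a$. Given $\eps>0$, we also have $|Z|_1\leq1+\eps$ on a smaller neighborhood, and there
\[
|(\partial_e^mu)\circ X|\leq Cm!^s\prod_{n=1}^m(1+\eps+Cn^{1-s}).
\]
Since $s>1$, the $m$-th root of the product tends to $1+\eps$. Hence $N_{u(t)}(X(a,t),e)\leq1$. By homogeneity,
\[
N_{u(t)}\bigl(X(a,t),F(a,t)h\bigr)\leq N_{u_0}(a,h),\qquad h\in\RR^d.
\]
In particular, $u(t)$ is of Gevrey class $s$ near $X(a,t)$. The opposite inequality follows by applying this one to the reversed solution $-u(\cdot,t-t')$, $0\leq t'\leq t$, whose flow map at $t'=t$ is $X(t)^{-1}$.
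\end{proof}

\section{The sharp decay rate of the Eulerian Gevrey radius}
\label{sec:Eulerian}

We now establish Theorem~\ref{thm:Eulerian}. For $f\in H^\infty$ we have
\begin{align}
\frac1{\tau(f)}=\max_j\,\limsup_{m\to\infty}\left(\frac{\|\partial_j^mf\|_{L^2}}{m!^s}\right)^{1/m}. \label{eq:tau}
\end{align}
The inequality $\geq$ is clear. For the converse, let $|\alpha|=m$ and $k=\lceil r\rceil$. Plancherel's theorem gives
\[
\|\partial^\alpha f\|_{H^r}\leq C\sum_j\bigl(\|\partial_j^mf\|_{L^2}+\|\partial_j^{m+k}f\|_{L^2}\bigr),
\]
and both $(m+k)!/m!$ and the number of such $\alpha$ grow only polynomially in $m$.

\begin{proof}[Proof of Theorem~\ref{thm:Eulerian}]
{\em Step 1: Proof of \eqref{eq:twosided}.} Let $0<\delta<\tau(u_0)$, so that $\nabla u_0\in G_{s,\delta}$. By Theorem~\ref{thm:global}, and since $v(t)\in L^2$, both $v(t)$ and $Y(t)-I$ lie in $G_{s,\delta}$. Apply Lemma~\ref{lem:field} at each label, with $f=v(t)$ and $Z=Y(t)e_j$. As functions of the label, $q\in L^2$ and $\zeta\in L^\infty$. The flow preserves measure, and therefore
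\[
\|\partial_j^mu(t)\|_{L^2}=\|(Z\cdot\nabla)^mv(t)\|_{L^2}\leq C\delta^{-m}m!^s\prod_{n=1}^m\bigl(\|Y(t)\|_\infty+Cn^{1-s}\bigr).
\]
By \eqref{eq:tau}, $\tau(u(t))\geq\delta/\|Y(t)\|_\infty$. Letting $\delta\to\tau(u_0)$ gives the lower bound. The upper bound is the lower bound for the reversed solution, whose inverse flow gradient at time $t$ is $F(t)\circ X(t)^{-1}$.

{\em Step 2: Proof of \eqref{eq:formula}.} For smooth $f$ on $\TT^d$ we have
\[
\frac1{\tau(f)}=\sup_x\max_jN_f(x,e_j).
\]
Here $\geq$ follows from the Sobolev embedding, and $\leq$ from \eqref{eq:tau} and a finite covering of the torus. We take $f=u(t)$ and use \eqref{eq:law:E} with $h=Y(a,t)e_j$.

{\em Step 3: Generic data.} Let $\mathcal G$ be the space of divergence-free fields in $G_{s,\delta}(\TT^d)$. In view of \eqref{eq:formula}, the identity \eqref{eq:generic} holds whenever
\begin{align}
N_{u_0}(a,h)=\frac{|h|_1}\delta\qquad\mbox{for all }a\in\TT^d\mbox{ and }h\in\RR^d. \label{eq:saturated}
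\end{align}
Every $u_0\in\mathcal G$ satisfies $|\partial_h^mu_0|\leq C|h|_1^m\delta^{-m}m!^s$, which gives $\leq$ in \eqref{eq:saturated}.

For the other inequality, fix a ball $U$, a vector $h\neq0$, and $0<\lambda<|h|_1/\delta$. Consider the bounded operators
\[
L_m\colon\mathcal G\to L^\infty(U),\qquad L_mf=\frac{\partial_h^mf}{\lambda^mm!^s}.
\]
We claim that $\sup_m\|L_m\|=\infty$. Choose $\xi\in\{-1,1\}^d$ with $\xi\cdot h=|h|_1$, and a unit vector $c\perp\xi$. Then $f_k(x)=c\cos(k\xi\cdot x)$ belongs to $\mathcal G$ for every integer $k\geq1$. Let $\Phi(y)=\sup_my^m/m!^s$, and fix $\delta'$ with $\delta<\delta'<|h|_1/\lambda$. For large $k$ we have
\[
\sup_m\|L_mf_k\|_{L^\infty(U)}=\Phi\Bigl(\frac{k|h|_1}\lambda\Bigr),
\]
while
\[
\|f_k\|_{G_{s,\delta}}\leq Ck^r\sum_{m\geq0}(m+1)^d\frac{(\delta k)^m}{m!^s}\leq C'k^r\Phi(\delta'k).
\]
By Stirling's formula, $\log\Phi(y)\sim sy^{1/s}$ as $y\to\infty$. The ratio of the two quantities thus tends to infinity with $k$, which proves the claim.

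By the Banach--Steinhaus theorem, $\sup_m\|L_mu_0\|_{L^\infty(U)}=\infty$ on a residual subset of $\mathcal G$. Intersect these subsets over a countable base of balls $U$ and all rational $h$ and $\lambda$ as above. For $u_0$ in the intersection, \eqref{eq:saturated} holds for all $a$ and all rational $h$. It then holds for all $h$, since a finite seminorm on $\RR^d$ is continuous.

Finally, for such data we check that $\|Y(t)\|_\infty>1$ for small $t>0$. If $\|Y(t)\|_\infty\leq1$, then Hadamard's inequality gives
\[
1=\det Y\leq\prod_j|Ye_j|\leq\prod_j|Ye_j|_1\leq1.
\]
Each column of $Y$ is then a coordinate vector, up to sign. For small $t$ this forces $Y(t)\equiv I$, which is impossible because $\partial_tY(0)=-\nabla u_0\not\equiv0$. Hence $\tau(u(t))<\delta$.
\end{proof}

\section{Examples of failure in the analytic class}
\label{sec:examples}

It remains to prove Theorem~\ref{thm:weights}(ii), to justify Remark~\ref{rem:growth}, and to show that Theorem~\ref{thm:local} is false for $s=1$. After permuting the coordinates we may assume that $1\in J$. Following Shnirelman~\cite[Remark~1.4]{CKV}, we use the steady solution
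\[
u=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0,\ldots,0)
\]
on $\TT^d$. Since $w_m\leq w_1^m$, its gradient lies in $G^J_w$ for every weight $w$. On the invariant $x_1$-axis the flow is given by $\tan(X^1/2)=e^t\tan(a_1/2)$. Hence, for $t>0$, the entry $F_{11}$ on this axis is a Poisson kernel:
\[
F_{11}(a_1e_1,t)=\frac1{\cosh t-\sinh t\cos a_1}=\sum_{k\in\ZZ}e^{-\sigma|k|}e^{ika_1},\qquad\sigma=\log\coth\frac t2.
\]
For even $m\geq2$ it follows that
\begin{align}
|\partial_1^mF_{11}(0,t)|=2\sum_{k\geq1}k^me^{-\sigma k}\geq2\int_0^\infty y^me^{-\sigma(y+1)}\,dy=\frac{2e^{-\sigma}m!}{\sigma^{m+1}}. \label{eq:Poisson}
\end{align}
The flow is planar and preserves area, so $Y_{22}=F_{11}$. By the Sobolev embedding, the $G^J_w$ norms of both $F(t)-I$ and $Y(t)-I$ are at least
\[
\frac{ce^{-\sigma}}\sigma\sum_{m\geq2,\ m\ \mathrm{even}}w_m\sigma^{-m}.
\]
Note that $\sigma\sim2e^{-t}$ as $t\to\infty$. If $\rho(w)>0$, then $w_m\geq\rho(w)^m$, and the series diverges once $\sigma\leq\rho(w)$. This proves Theorem~\ref{thm:weights}(ii). For the Gevrey weight with $s>1$ we have
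\[
w_m\sigma^{-m}\geq\Bigl(\frac{\delta m^{1-s}}\sigma\Bigr)^m\geq e^m\qquad\mbox{for}\qquad m\leq\Bigl(\frac\delta{e\sigma}\Bigr)^{1/(s-1)}.
\]
The largest such even $m$ gives the lower bound in Remark~\ref{rem:growth}.

Now let $s=1$ in \eqref{eq:N}. For the same flow $N_{u_0}\equiv0$, whereas \eqref{eq:Poisson} gives $N_{X(t)}(0,e_1)\geq1/\sigma>0$. Thus \eqref{eq:law:L} fails for every $t>0$. To disprove \eqref{eq:law:E}, we take the three-dimensional shear flow of DiPerna and Majda~\cite{DM},
\[
u(x,t)=\bigl(\sin x_2,\,0,\,g(x_1-t\sin x_2)\bigr),\qquad g(y)=\frac1{2-\cos y},
\]
whose flow map is $X(a,t)=(a_1+t\sin a_2,\,a_2,\,a_3+tg(a_1))$. At $a=(0,\pi/2,0)$ we have $F(a,t)e_2=e_2$ and $N_{u_0}(a,e_2)=0$. For $t>0$, however, the meromorphic function $x_2\mapsto g(t-t\sin x_2)$ has poles. Its Taylor series at $\pi/2$ therefore has a finite radius of convergence, and $N_{u(t)}(X(a,t),e_2)>0$.

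\end{document}
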